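# Semi-classical limits of tensor products and saturation for simply laced groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a simple Lie algebra of type $A$, $D$ or $E$, and let $\lambda_1,\lambda_2,\lambda_3$ be dominant weights whose sum is in the root lattice. Suppose that the corresponding coadjoint orbits contain three elements with sum zero. We prove that $V_{k\lambda_1}\otimes V_{k\lambda_2}\otimes V_{k\lambda_3}$ has a nonzero invariant for every integer $k\geq k_0$, where $k_0$ is explicit and depends only on $\mathfrak g$. Thus all large integers are saturation factors, and the dimension of the space of invariants has a semi-classical limit with no periodic factor, however singular the weights are. This is the asymptotic form of the saturation conjecture of Kapovich and Millson, and it includes $E_6$, $E_7$ and $E_8$.

## 1. Introduction

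Let $K$ be a compact connected simple Lie group with trivial center, with Lie algebra $\mathfrak k$, and let $\mathfrak g=\mathfrak k_{\mathbb C}$. We use an invariant scalar product to regard weights as elements of $i\mathfrak k$. For a triple $x=(\lambda_1,\lambda_2,\lambda_3)$ of dominant weights of $\mathfrak g$, put
$$
m(x)=\dim\,(V_{\lambda_1}\otimes V_{\lambda_2}\otimes V_{\lambda_3})^{\mathfrak g},
$$
$$
Z_x=\{\xi\in K\lambda_1\times K\lambda_2\times K\lambda_3\ :\ \xi_1+\xi_2+\xi_3=0\}.
$$
The number $m(x)$ is the quantization of the reduced space $Z_x/K$. The set $Z_x$ is nonempty if and only if $m(kx)\neq0$ for some $k\geq 1$ [He, GS, Kir]. We call $x$ *admissible* if $\lambda_1+\lambda_2+\lambda_3$ is in the root lattice. This is necessary for $m(x)\ne 0$.

Paradan and Vergne [PV] showed that multiplicities are determined by their semi-classical expansions, provided that one uses the expansions at all elements of finite order. The elements other than the identity produce terms that are periodic in $k$. Our question is whether such terms can cancel the contribution of the identity, which is the volume of the reduced space.

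**Example 1.1.**

- For $K=SO(3)$ and $x$ admissible with $Z_x\neq\emptyset$, we have $m(kx)=1$ for all $k$.
- For $K=SO(5)$, let $\omega$ be the highest weight of $\mathbb C^5$. The triple $x=(\omega,\omega,\omega)$ is admissible, but $m(kx)=\frac12(1+(-1)^k)$.

We prove that the second phenomenon never occurs for a simply laced group. Let $\Phi$ be the root system, $r$ its rank, and $\ell$ the least common multiple of the coefficients of the highest root. Put
$$
k_0(\Phi)=2\ell\,(|\Phi^+|-r).
$$
For $E_6,E_7,E_8$ this number is $360$, $1344$, $13440$.

**Theorem 1.2.** *Suppose that $\Phi$ is simply laced. Let $x$ be an admissible triple with $Z_x\neq\emptyset$.*

1. *We have $m(kx)\neq0$ for every integer $k\geq k_0(\Phi)$.*
2. *There is a constant $c>0$ such that $m(kx)=c\,k^d+O(k^{d-1})$ as $k\to\infty$ through all integers. Here $d=\dim_{\mathbb C}Z_x/K$.*

The triples with $m(x)\ne0$ form a finitely generated monoid. Let $\Gamma$ be the polyhedral cone that they span.

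**Corollary 1.3.** *Suppose that $\Phi$ is simply laced.*

1. *Every face $F$ of $\Gamma$ contains a point $x_F$ such that $m(x)\neq0$ for all admissible $x\in x_F+F$.*
2. *One can take $k=1$ in Theorem 1.2(1) if and only if, for admissible $x$, the conditions $m(2x)\ne0$ and $m(3x)\neq0$ imply $m(x)\neq0$.*

Let us describe the proof. If $K$ acts on $Z_x$ with finite stabilizers, and freely at some point, the theorem follows from Kawasaki's index formula. Otherwise some $\xi\in Z_x$ lies in a proper subalgebra $\mathfrak l$ of maximal rank, and we argue by induction. Two things are needed.

First, invariants for $\mathfrak l$ must produce invariants for $\mathfrak g$. We show that $m(x)\neq0$ exactly when a certain modification of the trivial bundle on $\mathbb P^1$ is again trivial. This condition is functorial in the group.

Second, the triple must be admissible for $\mathfrak l$. This is automatic for a Levi subalgebra. The main work is the case where $\mathfrak l$ is the centralizer of an element of a finite generic stabilizer. Counting roots leaves only a few possibilities. The last of them, for $A_7\subset E_7$ and $D_8\subset E_8$, are excluded by evaluating a quartic invariant in two ways.

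We end with earlier work. Kapovich and Millson conjectured that Theorem 1.2(1) holds for all $k\geq1$ [KM2, Conjecture 1.4]. In type $A$ this is the theorem of Knutson and Tao [KT]. In type $D$ it was proved in rank at most $6$ in [KKM, Ki], and in all ranks in the recent preprint [OAI]. We use none of these results.

For general $\Phi$, Kapovich and Millson proved that $m(kx)\neq0$ when $k$ is a multiple of $\ell^2$ [KM1]. They also proved Corollary 1.3(1) for $F=\Gamma$ [KM2, Theorem 1.2]. These two statements hold for $SO(5)$ as well, so they do not exclude the periodicity of Example 1.1. For $E_6,E_7,E_8$, we know of no odd saturation factor in the literature. We do not prove the case $k=1$ of the conjecture.

Constructing invariants as determinants is an idea of Derksen–Weyman [DW] and Belkale [Be]. Our bundles are restrictions to a line of Klyachko's toric bundles on $\mathbb P^2$ [Kl]. A relation between level one conformal blocks and equivariant cohomology, close in spirit to Section 3.3, was found in type $A$ by Rimányi and Varchenko [RV].

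## 2. Reduced spaces and multiplicities

### 2.1. Notation

From now on root systems are simply laced and roots have square length $2$. Let $G$ be the adjoint group of $\mathfrak g$, $T$ a maximal torus, and $W$ the Weyl group. Let $Q\subset P$ be the root and weight lattices. We identify $P$ with the cocharacter lattice of $T$, so that $\operatorname{ad}\lambda$ acts on $\mathfrak g_\alpha$ by $(\alpha,\lambda)$. The definitions of Section 1 extend to semisimple algebras, factor by factor.

### 2.2. Triples of operators

Let $A_1,A_2,A_3$ be diagonalizable operators with sum zero on a vector space $R$. Let $R^A$ be their common kernel. Consider the complex
$$
0\to R\xrightarrow{\,v\mapsto (A_iv)\,}\bigoplus_i A_iR\xrightarrow{\ \mathrm{sum}\ }R\to0. \tag{2.1}
$$
Let $H^1(R)$ be its middle cohomology. Its Euler characteristic is
$$
\chi(R)=\sum_i\dim\ker A_i-\dim R .
$$
Suppose that the $A_i$ are Hermitian, or skew for a nondegenerate symmetric form. Then the cokernel of the sum map is dual to $R^A$, and we obtain Scott's formula [Sc]:
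$$
\chi(R)=2\dim R^A-\dim H^1(R). \tag{2.2}
$$

**Lemma 2.1.** *Suppose that the triple is irreducible, and that the squares of the multiplicities of all eigenvalues of $A_1,A_2,A_3$ add up to $(\dim R)^2$. Then these multiplicities have no common divisor greater than $1$.*

*Proof.* We use Crawley-Boevey's theorem [CB, Theorem 1]. The multiplicities define a dimension vector $\alpha$ of a star-shaped quiver with Tits form $q$, and the eigenvalues define a linear form vanishing on $\alpha$. The theorem says that $\alpha$ is a root, and that $1-q(\alpha)>\sum_j(1-q(\beta_j))$ whenever $\alpha$ is a sum of at least two positive roots $\beta_j$ killed by this form.

Our hypothesis means that $q(\alpha)=0$. If $\alpha=n\beta$ with $n\ge2$, then $\beta$ is an isotropic root [Kac, Proposition 5.5]. The inequality would read $1>n$. ∎

### 2.3. Trivial generic stabilizer

Suppose that $\Phi$ is irreducible and that $\xi\in Z_x$ has a finite stabilizer. Let $s\ne1$ be an element of this stabilizer. The center of $\mathfrak g^s$ commutes with the $\xi_i$, so $\mathfrak g^s$ is semisimple. By [BdS], $s$ is conjugate to $\exp(2\pi i\,\omega_j/n_j)$, where $n_j$ is a coefficient of the highest root. Thus $s$ has order $n_j$, and the diagram of $\mathfrak g^s$ is obtained by deleting the node $j$ from the extended Dynkin diagram.

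**Proposition 2.2.** *Let $x$ be admissible. Suppose that all stabilizers on $Z_x$ are finite and that one of them is trivial. Then $m(kx)\neq0$ for $k\geq k_0(\Phi)$.*

*Proof.* The space $Z_x/K$ is a connected Kähler orbifold [Kir] with trivial generic stabilizer. Its complex dimension $d$ is at most $3|\Phi^+|-\dim\mathfrak g=|\Phi^+|-r$.

By the Borel–Weil theorem and the $[Q,R]=0$ theorem [Me], for $k\ge 1$ the number $m(kx)$ is the Riemann–Roch number of the $k$-th power of the reduced line bundle. All elements of the stabilizers have order dividing $\ell$. Kawasaki's formula [Kaw] therefore gives polynomials $f_a$, $a\in\mathbb Z/\ell$, with $m(kx)=f_k(k)$. The twisted sectors have dimension less than $d$, so each $f_a$ has degree exactly $d$.

Let $k\geq2d\ell$. The polynomial $a\mapsto f_0(a)f_k(k-a)$ has degree $2d$, so it is nonzero at one of $a=0,\ell,\dots,2d\ell$. For this $a$, both $m(ax)$ and $m((k-a)x)$ are nonzero. Hence $m(kx)\neq0$. ∎

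## 3. Functoriality

### 3.1. Modifications of the trivial bundle

Let $t$ be the coordinate on $\mathbb P^1$. At the points $z_1=0$, $z_2=1$, $z_3=\infty$ we use the local coordinates $t_1=t$, $t_2=1-t$, $t_3=1/t$.

Let $L$ be a connected reductive group and let $\eta_1,\eta_2,\eta_3$ be cocharacters of $L$. Modify the trivial $L$-bundle by $t_i^{-\eta_i}$ at each $z_i$. A trivialization of the resulting bundle is a regular map
$$
Y:\mathbb P^1\setminus\{0,1,\infty\}\to L\quad\text{such that }Y\,t_i^{-\eta_i}\text{ is regular at }z_i . \tag{3.1}
$$
In the adjoint bundle, the component of a section of degree $j$ for $\eta_i$ may have a pole of order $j$ at $z_i$.

Let $P_\mu\subset L$ be the parabolic subgroup on whose Lie algebra the cocharacter $\mu$ has nonnegative degrees. If $\eta_i=g_i\mu_i$, the bundle depends only on $\psi=(g_iP_{\mu_i})_i\in\prod_iL/P_{\mu_i}$. We denote it by $E_\mu(\psi)$, where now $\mu=(\mu_1,\mu_2,\mu_3)$. Its triviality is a Zariski open condition on $\psi$.

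**Theorem 3.1.** *We have $m(x)\neq0$ if and only if the $G$-bundle $E_x(\psi)$ is trivial for some $\psi$.*

We may suppose that $G$ is simple. The two implications are proved in the next two subsections.

### 3.2. From a trivial bundle to an invariant

Let $X=\prod_iG/P_{\lambda_i}$. Let $\mathcal L_x$ be the line bundle on $X$ whose space of sections is $(V_{\lambda_1}\otimes V_{\lambda_2}\otimes V_{\lambda_3})^*$. Suppose that one of the bundles $E_x(\psi)$ is trivial.

The bundles $\operatorname{ad}E_x(\psi)(-1)$ have Euler characteristic zero. So their inverse determinant of cohomology is a line bundle $\mathcal D$ on $X$ with a canonical section $\sigma$. This section is nonzero exactly where $E_x(\psi)$ is trivial.

Let $\mathrm{gr}_{i,j}$ be the piece of degree $j$ of the filtration of $\mathfrak g$ defined by $\psi_i$. Comparison with the trivial bundle gives
$$
\mathcal D=\bigotimes_{i,j}(\det \mathrm{gr}_{i,j})^{-j}.
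$$
We have $\sum_{\alpha\in\Phi}(\alpha,\lambda)\alpha=2h\lambda$, where $h$ is the Coxeter number. Therefore $\mathcal D\simeq\mathcal L_x^{2h}$.

Let $\tilde G$ be the simply connected cover of $G$. On the stack of $\tilde G$-bundles on $\mathbb P^1$, the determinant bundle of the adjoint representation is the $2h$-th power of the positive generator of the Picard group. Each positive power of this generator has a one-dimensional space of sections [KNR, LS]. So the canonical section of the determinant bundle is a $2h$-th power.

Our bundles are topologically trivial, so the family lifts to $\tilde G$ locally for the étale topology of $X$. It follows that $\operatorname{div}\sigma=2hD$ for a $G$-invariant effective divisor $D$. As $\operatorname{Pic}X$ has no torsion, $\mathcal O(D)\simeq\mathcal L_x$. A section with divisor $D$ spans a $\tilde G$-stable line, hence is invariant. Thus $m(x)\ne0$.

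### 3.3. From an invariant to a trivial bundle

Suppose that $m(x)\ne0$. In this subsection put $\mu=\lambda_1$, $\lambda=\lambda_2$, $\nu=-w_0\lambda_3$ and $l_j=(\lambda,\alpha_j)$. Write $\nu=\lambda+\mu-\beta$ and $\kappa=\mu-\beta$.

Let $\Pi$ be the preprojective algebra of the Dynkin diagram. Let $\mathsf S_j$ be its simple modules, with projective covers $\mathsf P_j$ and injective hulls $\mathsf I_j$. Put
$$
\mathsf P=\bigoplus_j\mathsf P_j^{(\mu,\alpha_j)},\qquad \mathsf I=\bigoplus_j\mathsf I_j^{\,l_j}.
$$
Nakajima's Lagrangian quiver variety $\mathfrak L(\beta)$ is the projective variety of quotient modules $M$ of $\mathsf P$ with dimension vector $\beta$ [Lu, ST]. Let $\mathcal M_j$ be its tautological bundles. We use the following results.

**(a)** [Na] The variety $\mathfrak L(\beta)$ has pure dimension $n=\frac12(|\mu|^2-|\kappa|^2)$. The sum over $\beta$ of the top homology groups is the $\mathfrak g$-module $V_\mu$, generated by the class of the point $\mathfrak L(0)$.

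**(b)** [Sa] The irreducible components form the crystal of $V_\mu$. The function $\varepsilon_j$ is the generic value of $\dim\operatorname{Hom}(\mathsf S_j,M)$ on a component.

**(c)** [Va] The Yangian action, taken non-equivariantly and at $\hbar=0$, extends (a) to an action of $\mathfrak g[t]$ on $\bigoplus_\beta H_*(\mathfrak L(\beta))$. The subspace $\mathfrak g\otimes t^a$ raises codimension by $a$. For $a\geq1$, the element $\omega_j\otimes t^a$ acts by minus the $a$-th power sum of the Chern roots of $\mathcal M_j$. (The convention with dual tautological bundles differs by $t\mapsto-t$.)

**(d)** [PS] The loop group $G((t))$ acts projectively on the sum $\mathcal H$ of the integrable highest weight modules of level one. Let $v_0$ be the vacuum, and put $v_\kappa=t^{-\kappa}v_0$ for $\kappa\in P$. A vector of weight $\kappa$ has energy at least $|\kappa|^2/2$, with equality only on the line $\mathbb Cv_\kappa$. The vector $av_0$ has a nonzero component along $v_0$ exactly when $a\in G[t^{-1}]\,G[[t]]$.

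**(e)** [FL] The module $U(\mathfrak g[t])v_\mu\subset\mathcal H$ is universal among finite-dimensional $\mathfrak g[t]$-modules generated by a vector of weight $\mu$ killed by $\mathfrak n^+[t]$ and $t\,\mathfrak t[t]$.

By (b) and the tensor product rule for crystals, there is a component $C$ of $\mathfrak L(\beta)$ whose generic point $M$ satisfies $\dim\operatorname{Hom}(\mathsf S_j,M)\leq l_j$ for all $j$. Such an $M$ embeds in $\mathsf I$.

Consider on $C$ the bundle $\mathcal V=\bigoplus_j(\mathcal M_j^*)^{l_j}$, with fiber $\operatorname{Hom}_\Pi(M,\mathsf I)$. It is a subbundle of the trivial bundle with fiber $\operatorname{Hom}_\Pi(\mathsf P,\mathsf I)$. The resulting map from the total space of $\mathcal V$ to $\operatorname{Hom}_\Pi(\mathsf P,\mathsf I)$ is injective on the nonempty open set of embeddings, because the kernel of $\mathsf P\to\mathsf I$ then determines $M$. Hence
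$$
\int_C c(\mathcal V)^{-1}>0, \tag{3.2}
$$
since this Segre number is the degree of the image cone.

By (c), the element $(1-t)^\lambda=\exp(-\sum_{a\geq1}\lambda\otimes t^a/a)$ acts on the homology of $\mathfrak L(\beta)$ as $c(\mathcal V)^{-1}$. By (e), there is a graded $\mathfrak g[t]$-map from $U(\mathfrak g[t])v_\mu$ to the homology that sends $v_\mu$ to $[\mathfrak L(0)]$. By (a), some $v\in U(\mathfrak g)v_\mu$ of weight $\kappa$ maps to $[C]$.

Now (3.2) shows that the component of $(1-t)^\lambda v$ of degree $n$ in $t$ is nonzero. It has weight $\kappa$ and energy $|\mu|^2/2-n=|\kappa|^2/2$, so it is a multiple of $v_\kappa$.

The vectors $gv_\mu$, $g\in G$, span $U(\mathfrak g)v_\mu$. So for some $g$ the vector $(1-t)^\lambda gv_\mu$ has a nonzero component along $v_\kappa$. By (d),
$$
t^\kappa(1-t)^\lambda g\,t^{-\mu}=a_-a_+,\qquad a_-\in G[t^{-1}],\quad a_+\in G[[t]].
$$
Then $Y=a_-^{-1}t^\kappa(1-t)^\lambda$ satisfies (3.1) for $(\eta_1,\eta_2,\eta_3)=(g\mu,\lambda,-\nu)$. Since $-\nu\in W\lambda_3$, Theorem 3.1 is proved. ∎

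### 3.4. Subgroups of maximal rank

Let $L\subset G$ be a connected reductive subgroup containing $T$, with root system $\Phi_L$ and root lattice $Q_L$. For a triple $\mu$ of $L$-dominant elements of $P$, let $m_L(\mu)$ be the multiplicity defined by their restrictions to $[\mathfrak l,\mathfrak l]$.

**Corollary 3.2.** *Suppose that $\mu_i\in W\lambda_i$, that $\sum_i\mu_i\in Q_L$, and that $m_L(\mu)\neq0$. Then the $L$-bundle $E_\mu(\psi)$ is trivial for generic $\psi$, and $m(x)\neq0$.*

*Proof.* By Grothendieck's theorem, $E_\mu(\psi)$ is induced from $\mathcal O(1)$ by some $\kappa\in P$. Its topological type gives $\kappa\equiv\sum_i\mu_i\equiv0$ modulo $Q_L$. Theorem 3.1, applied to the adjoint group of $L$, shows that $\kappa$ is orthogonal to $\Phi_L$ for generic $\psi$. Hence $\kappa=0$. The induced $G$-bundle is a trivial member of the family $E_x$, so $m(x)\ne0$. ∎

## 4. Finite generic stabilizers

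### 4.1. Statement and numerical constraints

In this section $\Phi$ is irreducible, and we assume Theorem 1.2(1) for root systems with fewer roots. Let $x$ be admissible with $Z_x\ne\emptyset$. We suppose that all stabilizers on $Z_x$ are finite and nontrivial.

Choose $\xi\in Z_x$ whose stabilizer has minimal order, and an element $s$ of prime order $p$ in this stabilizer. We may suppose that $s\in T$. Let $L$ be the connected centralizer of $s$, which is semisimple. Write $\mathfrak g=\mathfrak l\oplus\mathfrak q$, where $\mathfrak q$ is the sum of the nontrivial eigenspaces of $s$. Each $\xi_i$ is conjugate under $K\cap L$ to an $L$-dominant element $\mu_i\in W\lambda_i$.

**Proposition 4.1.** *We have $\mu_1+\mu_2+\mu_3\in Q_L$.*

The proof occupies the rest of the section. The set $Z_x$ is a manifold, and the complexified normal space to the orbit $K\xi$ is $H^1(\mathfrak g)$ for the triple $(\operatorname{ad}\xi_i)$. By minimality and the slice theorem, $s$ acts trivially on this space. Thus $H^1(\mathfrak q)=0$. As $\mathfrak g^\xi=0$, formula (2.2) gives
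$$
\chi(\mathfrak q)=0,\qquad \chi(\mathfrak l')\leq0\quad\text{for each simple factor }\mathfrak l'\text{ of }\mathfrak l. \tag{4.1}
$$
In particular, every $\xi_i$ has a nonzero component in every simple factor of $\mathfrak l$.

In type $A$ there is no such element $s$, by Section 2.3.

### 4.2. Type $D$

Here $\mathbb C^{2r}=U\oplus U'$, with $\dim U,\dim U'\geq4$, and
$$
\mathfrak l=\mathfrak{so}(U)\oplus\mathfrak{so}(U'),\qquad \mathfrak q=U\otimes U'.
$$
The triple $\xi$ commutes with no nonzero skew matrix. So $\mathbb C^{2r}$ is an orthogonal sum of pairwise non-isomorphic irreducible representations of the triple, and at most one of them has dimension one. Choose summands $R\subset U$ and $R'\subset U'$ of dimensions $n,n'>1$.

By (2.2), every tensor product of two distinct summands has $\chi\leq0$. So $\chi(\mathfrak q)=0$ forces $\chi(R\otimes R')=0$. Also
$$
\chi(R\otimes R)=2\chi(\Lambda^2R)+\chi(R)\leq0, \tag{4.2}
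$$
since both terms are nonpositive. The same holds for $R'$.

Let $\mathbf a$ and $\mathbf a'$ be the vectors of multiplicities of all eigenvalues of $\xi_1,\xi_2,\xi_3$ on $R$ and $R'$. The spectra are symmetric, so we have shown that
$$
\mathbf a\cdot\mathbf a'=nn',\qquad |\mathbf a|\leq n,\qquad |\mathbf a'|\leq n'.
$$
By the Cauchy–Schwarz inequality, these are all equalities and $\mathbf a,\mathbf a'$ are proportional. Lemma 2.1 gives $\mathbf a=\mathbf a'$. Equality in (4.2) gives $\chi(R)=0$. No $\xi_i$ vanishes on $R$, by irreducibility, so at least two of the $\xi_i$ have a nonzero kernel.

Replace the summand $R'$ by a second copy of $R$. We obtain a triple $\xi'$ with sum zero and infinite stabilizer, and $\xi'_i$ is conjugate to $\xi_i$ under $O(2r)$. For a matrix with nonzero kernel, this implies conjugacy under $SO(2r)$. The remaining index, if there is one, is corrected by conjugating the whole triple by a reflection. Thus we may take $\xi'\in Z_x$, contrary to our hypothesis. So type $D$ does not occur.

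### 4.3. Type $E$: counting roots

Let $\Psi_i=\{\alpha\in\Phi:(\alpha,\mu_i)=0\}$. Up to $W$, it is given by a proper subdiagram of the Dynkin diagram. Put
$$
u_i=|\Psi_i^+\cap\Phi_L|,\qquad v_i=|\Psi_i^+\setminus\Phi_L|,\qquad \delta_i=v_i-(p-1)u_i .
$$
The conditions (4.1) give $\sum v_i=|\Phi^+|-|\Phi_L^+|$ and $\sum u_i\leq|\Phi_L^+|-r$. The second inequality holds separately for each simple factor of $\Phi_L$. There are ten cases.

| $\Phi$ | $\Phi_L$ | $p$ | $\sum v_i$ | upper bound for $\sum u_i$ | lower bound for $\sum\delta_i$ |
|---|---|---|---|---|---|
| $E_6$ | $A_5+A_1$ | 2 | 20 | 10 | 10 |
| $E_7$ | $D_6+A_1$ | 2 | 32 | 24 | 8 |
| $E_8$ | $E_7+A_1$ | 2 | 56 | 56 | 0 |
| $E_8$ | $2A_4$ | 5 | 100 | 12 | 52 |
| $E_6$ | $3A_2$ | 3 | 27 | 3 | 21 |
| $E_7$ | $A_5+A_2$ | 3 | 45 | 11 | 23 |
| $E_8$ | $E_6+A_2$ | 3 | 81 | 31 | 19 |
| $E_8$ | $A_8$ | 3 | 84 | 28 | 28 |
| $E_7$ | $A_7$ | 2 | 35 | 21 | 14 |
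| $E_8$ | $D_8$ | 2 | 64 | 48 | 16 |

The number $\delta_i$ is a sum over the components of $\Psi_i$. On each component, $s$ acts as an inner automorphism of order dividing $p$. The largest possible contribution of a component is as follows.

| component | $A_1$ | $A_2$ | $A_3$ | $A_4$ | $A_5$ | $A_6$ | $A_7$ | $D_4$ | $D_5$ | $D_6$ | $D_7$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| positive roots | 1 | 3 | 6 | 10 | 15 | 21 | 28 | 12 | 20 | 30 | 42 | 36 | 63 |
| $p=2$ | 1 | 1 | 2 | 2 | 3 | 3 | 4 | 4 | 4 | 6 | 6 | 4 | 7 |
| $p=3$ | 1 | 3 | 3 | 4 | 6 | 6 | 7 | 3 | 5 | 6 | 6 | 9 | 9 |
| $p=5$ | 1 | 3 | 6 | 10 | 10 | 11 | 13 | 7 | 10 | 10 | 12 | 11 | 13 |

For the classical types, these values come from distributing the eigenvalues in the standard representation as evenly as possible. For $E_6$ and $E_7$ they follow from Kac's classification [Kac, §8.6]. The least numbers of fixed positive roots for $p=2,3,5$ are $16,9,5$ in $E_6$ and $28,18,10$ in $E_7$.

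For automorphisms of order $3$ we also need the list of fixed subsystems:

- in $E_6$: $3A_2$, $A_4+A_1$, $D_4$, $A_5$, $D_5$;
- in $E_7$: $A_5+A_2$, $A_6$, $D_5+A_1$, $D_6$, $E_6$;
- in $D_7$: $2A_3$ and $A_4+2A_1$, with $12$ positive roots, and others with at least $15$.

### 4.4. Subgroups with a factor $A_1$

Let $\beta$ be a root of the factor $A_1$. Then $\Phi\setminus\Phi_L$ consists of the roots $\alpha$ with $(\alpha,\beta)=\pm1$. Since $(\beta,\mu_i)\neq0$, the root $\beta$ is not in the span of $\Psi_i$. Its projection to each component of $\Psi_i$ is zero or minuscule, and *the square lengths of these projections add up to less than $2$*. The nonzero projections contribute as follows.

| component | $v$ | $u$ | square length |
|---|---|---|---|
| $A_{a+b-1}$ | $ab$ | $\binom a2+\binom b2$ | $ab/(a+b)$ |
| $D_n$, vector | $2n-2$ | $(n-1)(n-2)$ | $1$ |
| $D_n$, spinor | $\binom n2$ | $\binom n2$ | $n/4$ |
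| $E_6$ | 16 | 20 | $4/3$ |
| $E_7$ | 27 | 36 | $3/2$ |

In type $A$, the difference $v-u$ is at most twice the square length. In the other types it is nonpositive. Hence $\delta_i\leq3$, which excludes $A_5+A_1$.

**The case $E_7+A_1$.** The table shows that $v_i\in\{27,21,17,16,15\}$ or $v_i\leq12$. If $v_i=27$, then $\delta_i=-9$ and $\sum\delta_i<0$, which is impossible. No three of the remaining values add up to $56$.

**The case $D_6+A_1$.** Each $\delta_i$ is at least $2$. So $\Psi_i$ has only components of type $A$, since a component of type $D$ or $E$ can be accompanied only by $A_1$. It follows that $v_i\leq9$, unless $\Psi_i=A_6$ with $(a,b)=(3,4)$ and $v_i=12$. Thus the $v_i$ are $12,12,8$, and the $\Psi_i$ are $A_6$, $A_6$, $A_4+A_2$.

The corresponding fundamental weights of $E_7$ have square lengths $7/2$ and $15/2$. The projections of $\beta$ to the spans of the $\Psi_i$ have square lengths $12/7$ and $28/15$. So both weights have scalar product $\pm1$ with $\beta$, and their components in $D_6$ have square lengths $3$ and $7$. Up to signed permutations, these components are $(1,1,1,0,0,0)$ and $(2,1,1,1,0,0)$.

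Hence $\chi(\mathbb C^{12})=6+6+4-12=4$. By (2.2), the triple kills a nondegenerate plane. It then commutes with a copy of $\mathfrak{so}_2$, a contradiction.

### 4.5. Odd primes

**The case $2A_4$.** Every proper subdiagram of $E_8$ gives $\delta_i\leq16$, and $48<52$.

**The case $3A_2$.** We have $\delta_i\leq7$, with equality only for $\Psi_i=2A_2+A_1$ and $v_i=7$. The bound $\sum\delta_i\geq21$ forces $\sum v_i=21$, whereas $\sum v_i=27$.

**The case $A_5+A_2$.** We have $\delta_i\leq7$, unless $\Psi_i=E_6$ and $\Psi_i\cap\Phi_L=3A_2$. But such a subsystem $3A_2$ contains the factor $A_2$ of $\Phi_L$, which is impossible. So $\sum\delta_i\leq21<23$.

In $E_8$, with $p=3$, we have $\delta_i\leq10$ for $\Psi_i=E_6+A_1$, $\delta_i\leq9$ for $\Psi_i=E_6$ or $E_7$, and $\delta_i\leq8$ otherwise.

**The case $E_6+A_2$.** The system $\Psi_i\cap\Phi_L$ consists of a proper Levi subsystem of $E_6$ and possibly one pair of roots of $A_2$. By (4.1) for the factor $A_2$, such a pair occurs for at most one $i$. In particular, $3A_2$ is not contained in $\Psi_i\cap\Phi_L$. The lists of Section 4.3 now give two facts:

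- If $\Psi_i$ has a component of type $E$, or if $v_i\geq24$, then $u_i\geq11$.
- If $v_i\geq28$, then either $\Psi_i=E_7$, with fixed subsystem $D_5+A_1$ and $(v_i,u_i)=(42,21)$, or $\Psi_i=D_7$, with fixed subsystem $A_4+2A_1$ and $(v_i,u_i)=(30,12)$.

Both fixed subsystems in the second fact have rank $6$, so they contain a root of $A_2$. Thus we may suppose that $v_2,v_3\leq27$. There are three possibilities for $v_1$.

- If $v_1\leq27$, then all $v_i$ equal $27$, and $\sum u_i\geq33>31$.
- If $v_1=30$, then $v_2,v_3\geq24$, and $\sum u_i\geq34>31$.
- If $v_1=42$, then $u_2+u_3\leq10$. So $\delta_2,\delta_3\leq8$, and $v_2+v_3\leq 36<39$.

Each is a contradiction.

**The case $A_8$.** Here $\sum\delta_i=84-2\sum u_i\geq28$. If, say, $\delta_3\leq8$, then the $\delta_i$ are $10,10,8$ and the $u_i$ are $9,9,10$. This gives $|\Psi_3^+|=38$, and no subdiagram of $E_8$ has $38$ positive roots.

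So all $\delta_i\geq9$, and $u_i\in\{9,18\}$. Hence all $u_i=9$, and $\sum\delta_i=30$. Each $\Psi_i$ is therefore $E_6+A_1$, with fixed subsystem $3A_2$.

It follows that $\mu_i$ is an integer multiple of a weight of square length $6$. In the coordinates of $A_8$, this weight has three distinct entries, each repeated three times, with integral differences and sum zero. The entries must be $1,0,-1$. So each $\mu_i$ is in $Q_L$, and Proposition 4.1 holds in this case.

### 4.6. The subgroups $A_7$ and $D_8$

We suppose here that no $\mu_i$ is a multiple of a root outside $\Phi_L$. The other case is treated in Section 4.7.

**The case $A_7$.** If $\Psi_i=D_6$, then $\mu_i$ is a multiple of a root of $\Phi_L$. So $u_i=15$ and $\delta_i=0$, which contradicts $\sum\delta_i\geq14$. Thus no $\Psi_i$ is $D_6$, and $\delta_i\leq5$. Equality holds only for $D_5+A_1$ with $u_i=8$, and for $D_4+A_1$ with $u_i=4$.

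If the $\delta_i$ are $5,5,4$, then $\sum u_i=21$. So $u_3\in\{5,9,13\}$ and $|\Psi_3^+|\in\{14,22,30\}$. The only subdiagram of $E_7$ with one of these numbers of positive roots is $D_6$, which is excluded.

If the $\delta_i$ are $5,5,5$, then the $u_i$ are $8,8,4$. The fixed subsystems are $A_3+2A_1$, $A_3+2A_1$ and $4A_1$. So the irreducible triple $\xi$ on $\mathbb C^8$ has multiplicities $(4,2,2)$, $(4,2,2)$, $(2,2,2,2)$. Their squares add up to $64$, which contradicts Lemma 2.1.

**The case $D_8$.** If $\Psi_i=E_7$, then $\mu_i$ is a multiple of a root of $\Phi_L$. So $u_i=31$ and $\delta_i=1$, which contradicts $\sum\delta_i\geq16$. Thus $\delta_i\leq6$. Moreover:

- $\delta_i=6$ only for $D_7$, $D_6$, with $u_i=18,12$;
- $\delta_i=5$ only for $E_6+A_1$, $D_5+A_2$, $D_5+A_1$, $D_4+A_2$, $D_4+A_1$, with $u_i=16,9,8,5,4$.

The patterns $(6,6,6)$, $(6,6,5)$, $(6,5,5)$ for the $\delta_i$ require $\sum u_i=46,47,48$ respectively. None of these can be attained.

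The pattern $(6,6,4)$ requires $u_3\in\{12,18,24\}$, hence $|\Psi_3^+|\in\{28,40,52\}$. So the $\Psi_i$ are $D_7,D_7,A_7$, and the $u_i$ are $18,18,12$. The $\mu_i$ are integer multiples of weights of square lengths $4,4,8$.

Up to signed permutations, the vectors of these lengths in $Q\setminus Q_L$ are
$$
\tfrac12(3,1^7),\qquad\tfrac12(5,1^7),\qquad\tfrac12(3^3,1^5),
$$
where exponents denote repetitions. They are orthogonal to $21$, $21$ and $13$ positive roots of $D_8$. So each $\mu_i$ is in $Q_L$, and Proposition 4.1 holds in this case.

### 4.7. A quartic invariant

It remains to treat the case where $\Phi_L$ is $A_7$ or $D_8$, and $\mu_1$ is a positive multiple of a root $\gamma\notin\Phi_L$. Suppose that $\sum_i\mu_i\notin Q_L$. We derive a contradiction.

Grade $\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g_j$ by $\operatorname{ad}\gamma$, and let $e$ span $\mathfrak g_2$. Then $e\in\mathfrak q$ and $\mathfrak l_{\pm2}=0$. In the standard representation $U=\mathbb C^8$ or $\mathbb C^{16}$ of $\mathfrak l$, the element $\gamma$ has eigenvalues $\pm\frac12$. Its eigenspaces $U_\pm$ have equal dimensions.

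*Step 1: two trivial bundles.* The sum map on the product of the $(K\cap L)$-orbits is a submersion at $\xi$. So the equation $\sum\xi_i=0$ remains solvable in $\mathfrak l$ when $\mu_1$ is slightly rescaled. Also $Q/Q_L=\mathbb Z/2$. Hence, for large odd $k$, the triples
$$
y_\pm=(k\mu_1\pm\gamma,\ k\mu_2,\ k\mu_3)
$$
are admissible for $L$ and have nonempty reduced spaces. By the induction hypothesis, $m_L(ny_\pm)\neq0$ for all large $n$. So $m_L$ is nonzero at both
$$
y=ny_++(n+1)y_-\qquad\text{and}\qquad y'=(n+1)y_++ny_-=y+(2\gamma,0,0).
$$
Write $b\gamma$, with $b>0$, for the first component of $y$.

By Corollary 3.2, the $L$-bundles $E_y(\psi)$ and $E_{y'}(\psi)$ are trivial for generic $\psi$. Let $\mathfrak q_i^{\geq0}\subset\mathfrak q$ be the part of nonnegative degree for $\psi_i$. For generic $\psi$ we also have
$$
\mathfrak q_1^{\geq0}\cap\mathfrak q_2^{\geq0}\cap\mathfrak q_3^{\geq0}=0. \tag{4.3}
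$$
Indeed, this is an open condition, and it holds at the point defined by $\xi$. There, for $w$ in the intersection, the three nonnegative Hermitian products $\langle[\xi_i,w],w\rangle$ have sum zero, so $w\in\mathfrak g^\xi=0$. Fix such a generic $\psi$.

*Step 2: a Fuchsian system.* Let $Y$ trivialize $E_y(\psi)$. After multiplying by constants, we may suppose that near $0$
$$
Y=g(t)\,t^{b\gamma},\qquad g(t)=1+tg_1+O(t^2).
$$
By (3.1), the form $dY\,Y^{-1}$ has only simple poles. Thus
$$
\frac{dY}{dt}Y^{-1}=\frac{A_1}{t}+\frac{A_2}{t-1},\qquad A_1=b\gamma,\qquad A_3:=-A_1-A_2,
$$
and $A_i\in\mathfrak l$ is conjugate under $L$ to a positive multiple of $\mu_i$.

If $w\in\mathfrak q$ commutes with the $A_i$, then $\operatorname{Ad}(Y)^{-1}w$ is constant. By (3.1) this constant lies in the intersection (4.3), so $w=0$. Now (4.1) and (2.2) show that
$$
\text{the complex (2.1) for }(\operatorname{ad}A_i)\text{ on }\mathfrak q\text{ is exact.} \tag{4.4}
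$$
Let $N\in\mathfrak l_{-1}$ and $B\in\mathfrak l_0$ be the components of $A_2$ of degrees $-1$ and $0$. We compute $((\operatorname{ad}N)^4e,e)$ in two ways.

*Step 3: the quartic is nonzero.* In the trivialization $Y$, the bundle $E_{y'}(\psi)$ is a modification at $0$ only. In the representation $U$, it is given by the lattice
$$
g(t)\big(t^{-1}U_+[[t]]\oplus tU_-[[t]]\big).
$$
Suppose that $u\in U_+$ and $g_1u\in U_+$. Then $u/t$ is a global section that vanishes at $\infty$. The bundle is trivial, so $u=0$. Hence the block $U_+\to U_-$ of $g_1$ is invertible.

Comparing constant terms at $t=0$ gives $-A_2=g_1+b[g_1,\gamma]$. So $N$ is $-(1+b)$ times this block, and $N:U_+\to U_-$ is invertible.

Use the normal form of an invertible matrix, or of an invertible skew matrix. We may then suppose that $N=\sum_{j=1}^4e_{-\beta_j}$, where the $\beta_j$ are orthogonal roots with $(\beta_j,\gamma)=1$. For the four corresponding copies of $\mathfrak{sl}_2$, the vector $e$ is a highest weight vector of $(\mathbb C^2)^{\otimes4}$. Thus $(\operatorname{ad}N)^4e$ is a nonzero element of $\mathfrak g_{-2}$, and
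$$
((\operatorname{ad}N)^4e,e)\neq0.
$$

*Step 4: the quartic is zero.* The vector $[A_2,e]$ has only components of degrees $1$ and $2$, so it lies in $[A_1,\mathfrak q]$. By (4.4), there is $F\in\mathfrak q$ with
$$
[A_1,F]=-[A_2,e],\qquad [A_2,F]=[A_2,e],\qquad [A_3,F]=0 .
$$
The first equation gives $F_j=0$ for $j<0$, and $bF_1=-[N,e]$. The second equation, in degrees $-1$ and $0$, then gives
$$
[N,F_0]=0,\qquad w:=(\operatorname{ad}N)^2e=b[B,F_0].
$$
The elements $N$ and $[B,N]$ commute, because $\mathfrak l_{-2}=0$. By the Leibniz rule, $[B,w]$ therefore lies in the image of $\operatorname{ad}N$. This image is orthogonal to $F_0$. Hence
$$
((\operatorname{ad}N)^4e,e)=(w,w)=b\,(w,[B,F_0])=-b\,([B,w],F_0)=0 .
$$
This contradiction completes the proof of Proposition 4.1. ∎

## 5. Proof of the main results

### 5.1. Proof of Theorem 1.2

We prove (1) by induction on the number of roots. Note that $k_0(\Phi')\leq k_0(\Phi)$ for every irreducible subsystem $\Phi'\subset\Phi$. There are three cases.

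*Some $\xi\in Z_x$ has an infinite stabilizer.* After conjugation, the $\xi_i$ lie in the Lie algebra of a proper Levi subgroup $L\supset T$. Let $\mu_i\in W\lambda_i$ be their $L$-dominant conjugates under $K\cap L$. The sum $\sum\mu_i$ has the same component in the center of $\mathfrak l$ as $\sum\xi_i=0$. So it lies in $Q\cap\mathbb R\Phi_L=Q_L$.

The components of the $\xi_i$ in $[\mathfrak l,\mathfrak l]$ have sum zero. By induction, $m_L(k\mu)\neq0$ for $k\geq k_0(\Phi)$. Corollary 3.2 gives $m(kx)\neq0$.

*All stabilizers are finite and nontrivial.* Take $L$ and $\mu$ as in Section 4. By Proposition 4.1, $\mu$ is admissible for $L$. We conclude again by induction and Corollary 3.2.

*All stabilizers are finite and one is trivial.* This is Proposition 2.2.

For (2), consider the finitely generated graded domain $\bigoplus_kH^0(X,\mathcal L_x^k)^G$. Its Proj is $Z_x/K$ [Kir], so its Hilbert function $m(kx)$ is, for large $k$, a quasi-polynomial of degree $d$. By (1), multiplication by a nonzero element of degree $a$ gives
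$$
m((k+a)x)\geq m(kx)\qquad\text{for every }a\geq k_0(\Phi).
$$
The integer $a$ can be taken in any residue class. Hence all constituents of the quasi-polynomial have the same leading term. ∎

### 5.2. Proof of Corollary 1.3

The triples $x\in F$ with $m(x)\neq0$ form a finitely generated monoid $S_F$ that spans $F$. An admissible $x\in F$ is the difference of $(k+1)x$ and $kx$, and both belong to $S_F$ for large $k$. So the normalization of $S_F$ is the monoid of all admissible points of $F$. Any element $x_F$ of the conductor of $S_F$ satisfies (1).

For (2), assume the stated implication. Suppose that $x\in\Gamma$ is admissible and $m(x)=0$. By Theorem 1.2, there is a largest $k$ with $m(kx)=0$. Then $m(2kx)$ and $m(3kx)$ are nonzero, a contradiction. The converse is immediate. ∎
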